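\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Thm0}{Theorem}
\newtheorem*{Conj0}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Successive quotients of the genus filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every successive quotient of the genus filtration of the group of topologically slice knots has a direct summand $\Z^\infty\oplus\Z_2^\infty$, whose free part has a basis of knots of slice genus one.
This proves the first part of a conjecture of Wang; the second part is false.
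It also proves the conjecture of Hedden, Kim and Livingston that the group of topologically slice knots has a $\Z_2^\infty$ summand.
The proofs use new concordance homomorphisms built from correction terms and Casson--Gordon signatures.
\end{abstract}

\maketitle

\section{Introduction}

Write $\C$ for the smooth knot concordance group and $\C_{TS}$ for its subgroup of topologically slice knots.
The knots of Seifert genus at most $k$ generate a subgroup $\G_k$, and the chain $0=\G_0\subset\G_1\subset\cdots$ is the \emph{genus filtration} of Wang \cite{Wang}.
Replacing the Seifert genus by the smooth slice genus gives subgroups $\mathcal{H}_k\supset\G_k$.

The group $\C_{TS}$ has $\Z^\infty$ summands \cite{Hom,OSS,DHST}.
Its quotient by the subgroup $\C_\Delta$ generated by knots of Alexander polynomial one has subgroups $\Z^\infty$ \cite{HLR} and $\Z_2^\infty$ \cite{HKL}.
Hedden, Kim and Livingston \cite{HKL} conjectured that $\C_{TS}$ has a $\Z_2^\infty$ \emph{summand}; see also \cite[Question 4]{KP}.
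For the genus filtration, Wang obtained the following theorem and made the conjecture below.

\begin{Thm0} \emph{(\cite[Corollary 1.4 and Theorem 1.5]{Wang})}
Each group $\C_{TS}/(\C_{TS}\cap\G_k)$ has a $\Z^\infty$ summand. For $k\geqslant2$ it also has a $\Z^\infty$ subgroup with a basis of knots of slice genus one.
\end{Thm0}

\begin{Conj0} \emph{(\cite[Conjecture 1.6]{Wang})} For every $k$:

(1) $(\C_{TS}\cap\G_{k+1})/(\C_{TS}\cap\G_k)$ has a $\Z^\infty$ summand with a basis of knots of slice genus one;

(2) $\mathcal{H}_k\neq\C$.
\end{Conj0}

Part (1) asks for infinitely many independent knots of bounded genus.
The invariant $\Upsilon$ and the homomorphisms $\varphi_j$ of \cite{DHST} cannot detect these, since they have finite rank on each $\G_k$.
For $k=0$ one can use genus one pretzel knots and their double branched covers \cite{Endo,DHST2}.
For $k\geqslant1$, to our knowledge, the quotient in (1) was not known to have infinite rank.

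Our main result is as follows.

\begin{Thm}\label{main}
There are topologically slice knots $K_{g,i}$ and $L_{g,i}$, for $g,i\geqslant1$, and a homomorphism
$$\Phi=(\phi_{g,i},\psi_{g,i})\colon\ \C\longrightarrow\bigoplus_{g,i\geqslant1}(\Z\oplus\Z_2)$$
with these properties.

(1) $K_{g,i}$ has Seifert genus $g$ and smooth slice genus one.

(2) $L_{g,i}$ is a connected sum of two knots of genus $g$, and has order two in $\C$.

(3) $\Phi$ sends $K_{g,i}$ and $L_{g,i}$ to the generators of the factors $\Z$ and $\Z_2$ with index $(g,i)$.

(4) $\phi_{g,i}$ and $\psi_{g,i}$ vanish on every knot whose Alexander polynomial has breadth less than $2g$. In particular they vanish on $\G_{g-1}$ and on $\C_\Delta$.
\end{Thm}

By (2) and (3) the homomorphism $\Phi$ splits, and by (4) its components with $g=k+1$ descend to $\C/\G_k$. This gives two corollaries.

\begin{Cor}
For every $k\geqslant0$, the group $(\C_{TS}\cap\G_{k+1})/(\C_{TS}\cap\G_k)$ has a summand $\Z^\infty\oplus\Z_2^\infty$, which is even a summand of $\C/\G_k$.
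Its free part has a basis of knots of Seifert genus $k+1$ and slice genus one. Thus part (1) of Wang's conjecture holds.
\end{Cor}

\begin{Cor}
Both $\C_{TS}$ and $\C_{TS}/\C_\Delta$ have a summand $\Z^\infty\oplus\Z_2^\infty$. In particular the conjecture of Hedden, Kim and Livingston holds.
\end{Cor}

Part (2) of Wang's conjecture fails for an elementary reason: $\mathcal{H}_1=\C$.

We regard correction terms and Casson--Gordon signatures as a function on the homology of the double branched cover.
These invariants are normally used as obstructions, because they vanish only on an unknown metabolizer.
The new ingredient is a cancellation property, Proposition \ref{cancel}, which turns them into homomorphisms on all of $\C$.

Several other ingredients are borrowed.
Livingston \cite{Liv} bounded the concordance genus by showing that Casson--Gordon signatures are not constant on cosets, and kept the slice genus equal to one by infecting with pairs $J,-J$. We use both ideas.
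Combining signatures with correction terms, and estimating the latter by definite cobordisms, follows \cite{CHH}.
The use of $\nu^+$-trivial companions to leave correction terms unchanged comes from \cite{KKK}.
Taking the sum of two topologically concordant amphichiral knots comes from \cite{HKL}.

Section 2 contains two elementary observations, including $\mathcal{H}_1=\C$.
Section 3 constructs the homomorphisms.
Section 4 constructs the knots and proves Theorem \ref{main}.

\section{A first look at the two filtrations}

The following remark may well be known.

\begin{Prop}
$\mathcal{H}_1=\C$.
\end{Prop}

\textbf{Proof.} Let $K=K_0,K_1,\dots,K_r=U$ be a sequence of crossing changes ending at the unknot.
Each $K_{j-1}\#-K_j$ is one crossing change from a slice knot, so has slice genus at most one.
Their sum is concordant to $K$.\hfill$\Box$

\medskip
Throughout the paper, $p$ is the prime $401=20^2+1$. The particular value matters only in Section 4.
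Let $\Sigma(K)$ be the double branched cover of $K$, and let $H_K$ be the $p$-primary part of $H_1(\Sigma(K))$.
The \emph{rank} of a finite abelian $p$-group is its minimal number of generators. It does not increase on passing to subgroups or quotients.

\begin{Prop}\label{rank}
$\operatorname{rank}H_K\leqslant\operatorname{breadth}\Delta_K\leqslant2g(K)$.
\end{Prop}

\textbf{Proof.} The Alexander module with $\mathbb{F}_p$ coefficients has order $\Delta_K\bmod p$, which is nonzero.
So its dimension is at most the breadth of $\Delta_K$. The space $H_1(\Sigma(K);\mathbb{F}_p)$ is its quotient by $t+1$.
The second inequality is classical.\hfill$\Box$

\section{Obstruction by weighted linking forms}

\subsection{Correction terms and Casson--Gordon signatures}

Let $\lambda$ be the linking form on $H_K$, and put $\chi_y(x)=\exp(2\pi\sqrt{-1}\,\lambda(x,y))$.
Let $\s_0$ be the unique spin structure on $\Sigma(K)$. We identify $H_1$ with $H^2$ by Poincar\'e duality. For $x\in H_K$ set
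$$d_K(x)=d(\Sigma(K),\s_0+x)-d(\Sigma(K),\s_0),\qquad \sigma_K(x)=\sigma_1\tau(K,\chi_x).$$
Here $d$ is the correction term of \cite{OSd} and $\sigma_1\tau$ is the Casson--Gordon signature \cite{CG}.
We need the following standard facts; see \cite{OSd} for $d$, and \cite{CG,Gil,Lith} or \cite[Section 3]{Liv} for $\sigma$.

\begin{Prop}\label{standard}
The functions $d_K,\sigma_K\colon H_K\to\Q$ are even, vanish at $0$, and are additive under connected sum.
Suppose $K$ is smoothly slice, and let $W$ be the double cover of $B^4$ branched along a slice disk.
Then $M=\ker(H_K\to H_1(W))$ satisfies $M=M^\perp$, and $d(\Sigma(K),\s_0+x)=\sigma_K(x)=0$ for all $x\in M$.
\end{Prop}

\subsection{Some facts about weighted forms}

\begin{Def}
A \emph{weighted form} is a triple $X=(H,\lambda,f)$, where $H$ is a finite abelian $p$-group, $\lambda\colon H\times H\to\Q/\Z$ is nonsingular, symmetric and bilinear, and $f\colon H\to\Q^2$ is any function with $f(0)=0$.
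An isomorphism is an isometry preserving $f$.
The sum $X\oplus X'$ is the orthogonal sum with weight $f(x)+f'(x')$, and $-X=(H,-\lambda,-f)$.
A \emph{metabolizer} is a subgroup $M=M^\perp$ on which $f$ vanishes. If one exists, $X$ is \emph{metabolic}.
\end{Def}

We also write $X$ for the underlying group. A knot has the weighted form
$$X(K)=(H_K,\lambda,(d_K,\sigma_K)).$$
By Proposition \ref{standard}, $X(K\#K')=X(K)\oplus X(K')$, and $X(K)$ is metabolic if $K$ is slice.

Call a subgroup $N\subset N^\perp$ \emph{reducing} if $f(x+n)=f(x)$ for all $x\in N^\perp$ and $n\in N$.
Then $N^\perp/N$ inherits the structure of a weighted form, denoted $X_N$.
Call $X$ \emph{reduced} if its only reducing subgroup is $0$. A summand of a reduced form is reduced.

\begin{Lem}\label{reduce}
Let $M$ be a metabolizer of $X\oplus Y$.

(1) If $X$ is reduced, then $M\cap X=0$ and $M$ projects onto $X$.

(2) If $N$ is a reducing subgroup of $X$, then $X_N\oplus Y$ is metabolic.
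\end{Lem}

\textbf{Proof.} (1) Put $N=M\cap X$. An element of $X$ is orthogonal to the projection of $M$ exactly when it lies in $M^\perp=M$. So this projection is $N^\perp\subset X$.
For $x\in N^\perp$ choose $y\in Y$ with $x+y\in M$. For $n\in N$ we also have $x+n+y\in M$, so $f_X(x+n)=-f_Y(y)=f_X(x)$.
Thus $N$ is reducing, and $N=0$.

(2) Take orthogonal complements in $X\oplus Y$, and put $M'=(M\cap N^\perp)+N$.
Then $M'^\perp=(M+N)\cap N^\perp=M'$. The weight vanishes on $M'$ because $N$ is reducing. So $M'/N$ is a metabolizer.\hfill$\Box$

\begin{Def}
A subgroup $A\subset H$ \emph{splits} a function $f$ on $H$ if
$$f(a+b)=f(a)+f(b)\quad\text{for all }a\in A,\ b\in A^\perp.$$
A weighted form is \emph{simple} if $f\neq0$ and no subgroup other than $0$ and $H$ splits $f$.
\end{Def}

Reducing subgroups and summands split $f$. Hence a simple form is reduced and indecomposable.
If $f(0)=0$ and $f=\sum_y\hat f(y)\chi_y$ is the Fourier expansion, then
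\begin{equation}\label{fourier}
f(a+b)-f(a)-f(b)=\sum_{y\in H}\hat f(y)\,(\chi_y(a)-1)(\chi_y(b)-1).
\end{equation}
In particular, $A$ splits $f$ whenever $\hat f$ is supported in $A\cup A^\perp$.

\begin{Prop}\label{cancel}
Let $X$ be simple and let $Z_1,\dots,Z_r$ be reduced. Suppose $X\oplus Z_1\oplus\cdots\oplus Z_r$ is metabolic.
Then for some $j$ there is a decomposition $Z_j\cong-X\oplus Z'$ such that $Z'\oplus\bigoplus_{l\neq j}Z_l$ is metabolic.
\end{Prop}

\textbf{Proof.} Let $M$ be a metabolizer, and let $f,f_1,\dots,f_r$ be the weights.
By Lemma \ref{reduce}(1), $M$ meets each of the given summands trivially and projects onto each. Put
$$A_j=\{y\in X\mid y+z\in M\text{ for some }z\in Z_j\}.$$
Since $M$ is isotropic, the subgroups $A_1,\dots,A_r$ are pairwise orthogonal.

On $M$ we have the identity
$$\sum_{y\in X}\hat f(y)\chi_y+\sum_j\sum_{z\in Z_j}\hat f_j(z)\chi_z=0.$$
Two characters $\chi_w,\chi_{w'}$ agree on $M$ exactly when $w-w'\in M$. So distinct elements of $X$ give distinct characters of $M$.
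By linear independence of characters, every $y$ with $\hat f(y)\neq0$ lies in some $A_j$.
Hence, for every $j$, the support of $\hat f$ lies in $A_j\cup A_j^\perp$.
Thus $A_j$ splits $f$, and $A_j$ is $0$ or $X$. Since $f$ is not constant, $A_j=X$ for some $j$.

As $M\cap Z_j=0$, there is a unique homomorphism $\theta\colon X\to Z_j$ whose graph $\Gamma$ lies in $M$.
It changes the sign of the linking form. So it is injective, and $Z_j=\theta X\oplus Z'$ as linking forms, where $Z'=(\theta X)^\perp$.
Put $R=Z'\oplus\bigoplus_{l\neq j}Z_l$. From $\Gamma\subset M\subset\Gamma^\perp=\Gamma\oplus R$ we get $M=\Gamma\oplus M'$, where $M'=M\cap R$ is its own orthogonal complement in $R$.
Moreover $M'$ projects onto $Z'$, because $M$ projects onto $Z_j$.

Given $x\in X$ and $w\in Z'$, choose $m\in M'$ with $Z'$-component $w$.
The total weight vanishes at both $m$ and $m+x+\theta x$. Subtracting gives
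$$f_j(\theta x+w)=-f(x)+f_j(w).$$
So $Z_j\cong-X\oplus Z'$ as weighted forms, and $M'$ is a metabolizer of $R$.\hfill$\Box$

\subsection{Homomorphisms and their restriction by genus}

\begin{Thm}\label{hom}
Each simple form $X$ determines a homomorphism $\phi_X$ on $\C$, with values in $\Z$ if $X\not\cong-X$ and in $\Z_2$ if $X\cong-X$, such that the following hold.

(1) If $X(K)\cong X$, then $\phi_X(K)=1$. If $X(K)$ is simple and not isomorphic to $\pm X$, then $\phi_X(K)=0$.

(2) If $\operatorname{rank}H_K<\operatorname{rank}X$, then $\phi_X(K)=0$.

(3) For fixed $K$, only finitely many isomorphism classes of $X$ have $\phi_X(K)\neq0$.
\end{Thm}

\textbf{Proof.} Starting from $X(K)$, pass repeatedly from a form $Y$ to $Y_N$ until a reduced form is reached. Write that form as
$$X^{\oplus a}\oplus(-X)^{\oplus b}\oplus Z,$$
where $Z$ has no summand isomorphic to $X$ or $-X$. Set $\phi_X(K)=a-b$, taken modulo $2$ if $X\cong-X$.

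We claim that if $K_1\#\cdots\#K_r$ is slice, then $\sum\phi_X(K_j)=0$, whatever choices are made for each $K_j$.
By Lemma \ref{reduce}(2), the sum of the reduced forms is metabolic.
Regard it as a sum of copies of $\pm X$ and of the reduced forms $Z_j$.
If a copy of $\pm X$ is present, apply Proposition \ref{cancel} to it.
Its negative is not a summand of any $Z_j$, so it is isomorphic to another of the copies. Deleting these two copies leaves a metabolic form.
Repeating this cancels all copies in pairs, which proves the claim.

Applying the claim to $K\#-K'$ with $K'$ concordant to $K$, and fixing the choices for $-K'$, shows that $\phi_X$ is well defined on $\C$.
Applying it to $K\#K'\#-(K\#K')$ gives additivity.
Property (1) holds because simple forms are reduced and indecomposable.
Property (2) holds because the reduced form is a subquotient of $H_K$.
Property (3) holds because one fixed reduced form has only finitely many summands.\hfill$\Box$

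\section{Applying the obstruction to two families of knots}

\subsection{Varying the signatures while fixing the correction terms}

Knots $J,J'$ are \emph{$\nu^+$-equivalent} if $\nu^+(J\#-J')=\nu^+(J'\#-J)=0$.
A knot equivalent to the unknot is \emph{$\nu^+$-trivial}.
This relation respects connected sums, mirror images and the invariants $V_l$ \cite{Survey}, and also cabling \cite[Theorem B]{KP}.
The positive untwisted Whitehead double $D$ of $T_{2,3}$ is $\nu^+$-equivalent to $T_{2,3}$ \cite[Proposition 6.1]{HKL}.
It has Alexander polynomial one, so it is topologically slice \cite{FQ} and its Tristram--Levine signatures $\sigma_\omega(D)$ vanish.
We also use two results of Sato \cite{Sato}: a genus one knot with $\tau=1$ is $\nu^+$-equivalent to $T_{2,3}$, and $\nu^+(J\#-g_4(J)T_{2,3})=0$ for every knot $J$.

Let $F$ be a Seifert surface for $K$, and assume $H_1(\Sigma(K))=H_K$.
Fixing a lift of $S^3\setminus F$ gives a surjection $H_1(S^3\setminus F)\to H_K$, so each curve disjoint from $F$ has a class in $H_K$.
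Let $\{\eta_j\}$ be an unlink disjoint from $F$, with classes $y_j$.
\emph{Infecting} $\eta_j$ by a knot $J_j$ means replacing a neighborhood of $\eta_j$ by the exterior of $J_j$, exchanging meridian and longitude.
The result is a knot $K'\subset S^3$ bounding a copy of $F$, and the linking forms of $K$ and $K'$ are canonically identified.

\begin{Prop}\label{infect}
$\sigma_{K'}(x)=\sigma_K(x)+2\sum_j\sigma_{\chi_x(y_j)}(J_j)$. If every $J_j$ is $\nu^+$-trivial, then $d_{K'}=d_K$.
\end{Prop}

\textbf{Proof.} The formula is due to Litherland \cite{Lith}; see \cite[Section 3.3]{Liv}.
For the second statement we use \cite[Theorem 1.3]{KKK}: if surgery on a satellite link is a $\Z_2$-homology sphere, then replacing the companion by a $\nu^+$-equivalent knot changes no correction term, under the canonical identification of spin$^c$ structures.
Now $\Sigma(K')$ is obtained from $\Sigma(K)$ by replacing neighborhoods of the lifts of the $\eta_j$ by knot exteriors, one at a time.
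The exterior of such a lift, with its parametrized boundary, is integer surgery on a link in a solid torus. So the cited theorem applies at each step.\hfill$\Box$

\begin{Lem}\label{span}
Let $m$ be a power of $p$ and $\zeta=\exp(2\pi\sqrt{-1}/m)$.
The functions $j\mapsto\sigma_{\zeta^j}(J)$, for $J$ $\nu^+$-trivial, span the space of even functions $\Z_m\to\R$ vanishing at $0$.
\end{Lem}

\textbf{Proof.} Let $V$ be the span. Taking $(c,1)$-cables shows that $V$ is closed under the substitution $j\mapsto cj$.

Let $T_k$, for $k\geqslant1$, be the twist knot with Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&-k\end{smallmatrix}\right)$.
It is alternating of genus one with $\tau=1$, so $T_k\#-T_l$ is $\nu^+$-trivial.
Its signature function is $0$ at angles in $(0,\theta_k)$ and $-2$ at angles in $(\theta_k,\pi]$, where $\sin(\theta_k/2)=1/(2\sqrt k)$.
Taking $l$ large, we see that $V$ contains the indicator function of $\{j\mid0<|j|<m\theta_k/2\pi\}$.

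We have $\theta_1=\pi/3$, $\theta_k\to0$ and $\theta_k<2\theta_{k+1}$.
So for each $p^a<m$ there is a $k$ with $p^a<m\theta_k/2\pi\leqslant2p^a$.
The corresponding set consists of $\pm p^a$ and elements not divisible by $p^a$.
Induction on $a$, together with substitution by units, shows that $V$ contains the indicator function of $\{\pm j\}$ for every $j\neq0$.\hfill$\Box$

\medskip
For $y,y'\in H_K$ put
$$u_{y,y'}=\chi_y+\chi_{-y}-\chi_{y'}-\chi_{-y'}.$$
This is a real function on $H_K$ vanishing at $0$.

\begin{Prop}\label{generic}
Let $\{\eta_j,\eta_j'\}$ be an unlink disjoint from $F$, with classes $y_j,y_j'$.
Let $\mathcal{L}$ be a nonempty finite set of linear functionals on $\R^{H_K}$, each of which is nonzero on some $u_{y_j,y_j'}$.
Then there are knots $K_1,K_2,\dots$, each obtained by infecting every $\eta_j$ by a $\nu^+$-trivial knot and $\eta_j'$ by its mirror image, such that $d_{K_i}=d_K$, no member of $\mathcal{L}$ vanishes on $\sigma_{K_i}$, and $\max|\sigma_{K_i}|$ is strictly increasing in $i$.
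\end{Prop}

\textbf{Proof.} By Proposition \ref{infect}, such infections preserve $d_K$, and the changes they make to $\sigma_K$ form a subgroup of $\Z^{H_K}$.
By Lemma \ref{span}, the real span of this subgroup contains every $u_{y_j,y_j'}$.
A lattice is not covered by finitely many proper subspaces of its span, so the subgroup contains an element $s$ on which no member of $\mathcal{L}$ vanishes.
Use the functions $\sigma_K+(i+i_0)s$ with $i_0$ large.\hfill$\Box$

\begin{Lem}\label{pair}
If $A$ splits $u_{y,y'}$, then either $y$ and $y'$ both lie in $A\cup A^\perp$, or one of $y\pm y'$ lies in $A\cap A^\perp$.
\end{Lem}

\textbf{Proof.} By symmetry suppose $y\notin A\cup A^\perp$. Then the character $(a,b)\mapsto\chi_y(a)\chi_y(b)$ of $A\times A^\perp$ is nontrivial on both factors.
The right side of \eqref{fourier} vanishes on $A\times A^\perp$, so this character must cancel against the one given by $y'$ or $-y'$.
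Thus one of $y\pm y'$ is orthogonal to both $A$ and $A^\perp$.\hfill$\Box$

\medskip
We obtain unlinks as follows. A meridian of a band of $F$ bounds a small disk meeting $F$ in an arc across that band.
Take disjoint copies of such disks and join them by strips that miss $F$ and the interiors of the disks.
Any finite list of integer combinations of band meridians is represented in this way by the boundaries of disjoint disks, and these disks meet $F$ only in the bands involved.

\subsection{Correction terms of knotted pretzel surfaces}

For odd $q$, let $P_q$ be the pretzel surface made of two disks joined by bands $b_1,b_2,b_3$ with $p,-p,q$ half twists.
Let $c_{jl}$ be the curve running through $b_j$ and $b_l$.
Signs are chosen so that the symmetrized Seifert form in the basis $c_{13},c_{12}$ is
$\left(\begin{smallmatrix}p+q&p\\p&0\end{smallmatrix}\right)$.
Let $P_q(J)$ be the result of tying $J$ into $b_3$, and put $Y_q(J)=\Sigma(\partial P_q(J))$.
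The knot $\partial P_q(J)$ is smoothly slice, since $c_{12}$ is an unknot with surface framing zero.

By \cite{AK}, $Y_q(J)$ is surgery on a $0$-framed unknot together with three of its meridians, framed $p,-p,q$, with $J\#J^r$ tied into the third.
Let $\mu_1,\mu_2,\mu_3$ be the meridians of these three surgery curves. Up to sign, $\mu_j$ is the class of a meridian of $b_j$.
The linking matrix is independent of $J$, and we use it to identify spin$^c$ structures as $J$ varies.

Let $J_0$ be the connected sum of $(p-1)(p-2)/4$ copies of $D$.

\begin{Lem}\label{pretzel}
(1) $H_1(Y_{-p}(J_0))\cong\Z_p^2$, the subgroup $\langle\mu_2\rangle$ is its own orthogonal complement, and $d(Y_{-p}(J_0),\s_0+j\mu_2)<0=d(Y_{-p}(J_0),\s_0)$ for $j\not\equiv0\pmod p$.

(2) For $q=20-p$, some spin$^c$ structure $\s$ satisfies $d(Y_q(J_0),\s)<d(Y_q(U),\s)$.
\end{Lem}

\textbf{Proof.} Let $q$ be $-p$ or $20-p$, and put $m=p(p-1)-q$.
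Attach a $(-1)$-framed $2$-handle along $\mu_2$. This gives a cobordism $W$ from $Y_q(J)$ to the manifold $Z_q(J)$ in which the framing $-p$ of the second curve is replaced by $1-p$.
The linking matrices of $Y_q(J)$ and $Z_q(J)$ have determinants $p^2$ and $m>0$, so $W$ is negative definite.
By \cite{OSd}, every spin$^c$ structure $\mathfrak t$ on $W$ satisfies
\begin{equation}\label{ineq}
d(Y_q(J),\mathfrak t)\leqslant d(Z_q(J),\mathfrak t)-\tfrac14\big(c_1(\mathfrak t)^2+1\big).
\end{equation}

Surgery on the chain $(p,0,1-p)$ is $S^3$, Seifert fibered with multiplicities $p$ and $p-1$.
A meridian of the middle curve is a regular fiber, and its $0$-framing becomes the framing $-p(p-1)$. Hence
$$Z_q(J)=-S^3_m(T_{p,p-1}\#-J\#-J^r),$$
and $\mu_3$ is the meridian of the knot.
Let $\s_l$, for $|l|<m/2$, be the spin$^c$ structure with $c_1=2l\mu_3$. The formula of Ni and Wu \cite{NW} gives
\begin{equation}\label{niwu}
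d(Z_q(J),\s_l)=\frac14-\frac{(m-2|l|)^2}{4m}+2V_{|l|}(T_{p,p-1}\#-J\#-J^r).
\end{equation}
The knot $J_0\#J_0^r$ is $\nu^+$-equivalent to $g_4(T_{p,p-1})T_{2,3}$. So by Sato's result the last term vanishes when $J=J_0$.

(1) Here $m=p^2$. The homology is presented by $\left(\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right)$, with $\mu_2$ dual to $c_{12}$. This gives the statements on $H_1$.
Sliceness gives $d(Y_{-p}(J_0),\s_0)=0$.

Let $e_0,e_1,e_2,e_3$ be the classes of the four $2$-handles in the surgery diagram, with $e_0$ the $0$-framed one. Let $e$ be the class of the new handle, with $e\cdot e_2=1$.
For $\epsilon=\pm1$, take the spin$^c$ structure whose Chern class has values $(0,1,1+2j,1,\epsilon)$ on $(e_0,e_1,e_2,e_3,e)$. Let $\mathfrak t$ be its restriction to $W$.
The vector $(0,1,1,1)$ is a row of the linking matrix, so $\mathfrak t$ restricts to $\s_0+j\mu_2$ on $Y_{-p}(J_0)$.
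The space $H_2(W;\Q)$ is generated by $e-e_0+(e_1-e_3)/p$, which has square $-1$ and pairs with $c_1$ to give $\epsilon$. Thus $c_1(\mathfrak t)^2=-1$.

Blowing down $e$ replaces $e_2$ by $e_2+e$.
In $H_1(Z_{-p}(J_0))=\Z_{p^2}$ we have $\mu_1+\mu_2+\mu_3=0$ and $(p-1)\mu_2=p\mu_3$, so $\mu_2=-p\mu_3$.
There $\mathfrak t$ has Chern class
$$\mu_1+(1+2j+\epsilon)\mu_2+\mu_3=-p(2j+\epsilon)\mu_3.$$
So it restricts to $\s_{pl}$, where $|l|\leqslant(p-1)/2$ and $2l\equiv-(2j+\epsilon)\pmod p$.
By \eqref{ineq} and \eqref{niwu},
$$d(Y_{-p}(J_0),\s_0+j\mu_2)\leqslant\tfrac14\big(1-(p-2|l|)^2\big).$$
The right side is negative unless $2j+\epsilon\equiv\pm1\pmod p$. If $j\not\equiv0$, one of the two choices of $\epsilon$ avoids this.

(2) Here $m=p^2-20\geqslant2g(T_{p,p-1})-1$, so $Z_q(U)$ is an L-space \cite{OSl}.
Deleting the second surgery curve from the diagram of $Y_q(U)$ gives the lens space $S^3_{20}(U)$.
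Consider the surgery exact triangle
$$\cdots\to\widehat{HF}(S^3_{20}(U))\to\widehat{HF}(Y_q(U))\xrightarrow{F_W}\widehat{HF}(Z_q(U))\to\cdots.$$
The middle term has dimension at least $p^2=20+m$. So $Y_q(U)$ is an L-space and $F_W$ is onto.
Therefore some $\mathfrak t$ restricting to $\s_0$ on $Z_q(U)$ induces a nonzero map.
This map has degree $(c_1(\mathfrak t)^2+1)/4$, so \eqref{ineq} is an equality for this $\mathfrak t$ and $J=U$.
Since $V_0(T_{p,p-1})>0$, formula \eqref{niwu} gives $d(Z_q(J_0),\s_0)<d(Z_q(U),\s_0)$.
Now apply \eqref{ineq} to the same $\mathfrak t$ and $J=J_0$.\hfill$\Box$

\subsection{Knots of slice genus one}

\begin{Prop}\label{free}
For each $g\geqslant1$ there are topologically slice knots $K_{g,i}$, $i\geqslant1$, of genus $g$ and slice genus one, such that the forms $X(K_{g,i})$ are simple of rank $2g$, are not isomorphic to their negatives, and are pairwise nonisomorphic up to sign.
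\end{Prop}

\textbf{Proof.} Let $F$ be the boundary connected sum of $g$ copies of $P_{-p}(J_0)$, and let $K=\partial F$. Then $H=H_K\cong\Z_p^{2g}$.
Let $M$ be the subgroup generated by the meridians of the $g$ bands $b_2$, and let $\mu$ be the class of the first of these meridians.
By Lemma \ref{pretzel}(1) and additivity, $M=M^\perp$ and $d_K<0$ on $M\setminus\{0\}$.

For each $y\in M$ choose a curve $\eta_y$ of class $y$, bounding a disk that meets $F$ only in the bands $b_2$.
Obtain $\eta_y'$, of class $y+\mu$, by joining a parallel disk to one more small meridional disk of the first band $b_2$.
Take all these disks to be disjoint, and write $u_y=u_{y,y+\mu}$.

We claim that if $A$ splits $d_K$ and every $u_y$, then $A$ is $0$ or $H$.
Put $N=A\cap A^\perp$. The restriction of $d_K$ to $N$ is a homomorphism to $\Q$, so it is zero. Hence $N\cap M=0$.
In particular $\mu\notin N$, and $2y+\mu\in N$ only for $y=-\mu/2$.
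By Lemma \ref{pair}, all but at most one element of $M$ lies in $A\cup A^\perp$.
Two proper subgroups of $M$ cannot cover this many elements, so one of $A,A^\perp$ contains $M$.
By symmetry suppose $M\subset A^\perp$. Then $A\subset M\subset A^\perp$, so $A=N\cap M=0$. This proves the claim.

For each $A\neq0,H$ that splits $d_K$, the claim provides $a\in A$ and $b\in A^\perp$ such that the functional $\sigma\mapsto\sigma(a+b)-\sigma(a)-\sigma(b)$ is nonzero on some $u_y$.
Let $\mathcal{L}$ consist of these functionals together with $\sigma\mapsto\sum_x\sigma(x)$, which is nonzero on $u_0$.
Let $K_{g,i}$ be the knots given by Proposition \ref{generic}, where a companion $J_y$ is used on $\eta_y$ and $-J_y$ on $\eta_y'$.
Their forms are simple of rank $2g$. They differ from their negatives because $\sum_x\sigma(x)\neq0$, and they are distinguished up to sign by $\max|\sigma|$.
Each $K_{g,i}$ bounds a copy of $F$, so it has genus $g$ by Proposition \ref{rank}.

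The $g$ curves $c_{13}$ miss the disks bounded by the infection curves.
So after infection they still form a split union of copies of $J_0$, with surface framing zero.
Surgering the Seifert surface along locally flat slice disks for them shows that $K_{g,i}$ is topologically slice.

Finally, let $c$ be the unlink formed by the curves $c_{12}$ in the last $g-1$ summands. It misses the first band $b_2$.
So in the complement of $c$ the curves $\eta_y'$ can be simultaneously isotoped to parallels of the $\eta_y$.
Thus the infection changes $c$ by infecting each $\eta_y$ with the slice knot $J_y\#-J_y$, and the resulting link is smoothly slice.
Surgering the Seifert surface along its slice disks gives a smooth surface of genus one.
A simple form is not metabolic, so $K_{g,i}$ is not slice and its slice genus is one.\hfill$\Box$

\subsection{Knots of order two}

Let $\rho(v)=-v$ on $S^3=\R^3\cup\{\infty\}$, and let $B_+$ be the ball $\{z\geqslant0\}\cup\{\infty\}$.
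Regard the half-plane $Q=\{z=0,\ y\geqslant0\}\cup\{\infty\}$ as a square with vertices $-1,0,1,\infty$ on the $x$-axis.
Then $\rho$ interchanges the two pairs of opposite sides of $Q$.

Let $S$ be an orientable surface with a marked band.
Place $S$ in $B_+$ so that $S\cap\partial B_+=Q$ is a short piece of that band, and put $T=\overline{S\setminus Q}$.
The surface $F(S)=T\cup Q\cup\rho T$ is a plumbing of $S$ with its mirror image.
Its boundary $E(S)$ is $\rho$-invariant and passes through the fixed points $0$ and $\infty$.
So if $E(S)$ is a knot, then $E(S)=-E(S)$.
Infecting along curves in $B_+\setminus T$, and symmetrically along their images under $\rho$, preserves this property.

Fix $g\geqslant1$. If $g$ is odd, let $S_0$ be an unknotted annulus with symmetrized Seifert form $(20)$, and put $J_*=D$.
If $g$ is even, let $S_0=P_{20-p}$ with marked band $b_3$, and put $J_*=J_0$.
Let $S$ be the boundary connected sum of $S_0$ with $\lfloor(g-1)/2\rfloor$ copies of $P_{-p}$.
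Let $S'$ be obtained from $S$ by tying $J_*$ into the marked band.

The symmetrized Seifert form of $F(S_0)$ is, in the two cases,
$$\begin{pmatrix}20&1\\1&-20\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}20&p&1&0\\p&0&0&0\\1&0&-20&-p\\0&0&-p&0\end{pmatrix}.$$
These matrices have determinants $-p$ and $p^4$, and rank one modulo $p$.
The form of $F(S)$ is obtained by adding blocks $\pm\left(\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right)$.
Hence $E=E(S)$ and $E'=E(S')$ are knots bounding surfaces of genus $g$, and $H=H_1(\Sigma(E))$ is a $p$-group of rank $2g-1$.
Proposition \ref{infect} identifies $H$ with $H_{E'}$ and gives $\sigma_{E'}=\sigma_E$.

\begin{Lem}\label{differ}
$d_{E'}\neq d_E$.
\end{Lem}

\textbf{Proof.} The copies of $P_{-p}$ contribute the same connected summands to $E$ and $E'$, so we may assume $S=S_0$.
Both knots have order at most two, so both covers have $d(\s_0)=0$. It therefore suffices to find a spin$^c$ structure in which their correction terms differ.

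Suppose $g$ is odd. The covers are the manifolds $M(K_{U,10})$ and $M(K_{D,10})$ of \cite{HKL}.
They are $(20,-20)$-surgeries on a Hopf link, in the second case with $D\#D^r$ and its mirror image tied into the two components.
By \cite[Section 3.1]{HKL}, for $0\leqslant k<n/2$ the correction terms of $M(K_{kD,n})$ and $M(K_{U,n})$ differ by $2k$ in a certain spin$^c$ structure. Take $n=10$ and $k=1$.

Suppose $g$ is even, and put $q=20-p$.
For $J=U$ and $J=J_0$ respectively, the covers are given by the diagram of $Y_q(J)$ and its mirror image, with the two third curves clasped once.
Attach a $0$-framed $2$-handle along a meridian of the mirrored third curve.
This cancels that curve and leaves $Y_q(J)\#(S^1\times S^2)$. Now add a $3$-handle.
The result is a rational homology cobordism which, seen from $Y_q(J)$, consists of one $1$-handle and one $2$-handle.
So every spin$^c$ structure on $Y_q(J)$ extends over it.
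The linking matrices do not depend on $J$, so the extensions can be chosen to correspond for $J=U$ and $J=J_0$.
Correction terms are invariant under such cobordisms, and Lemma \ref{pretzel}(2) completes the proof.\hfill$\Box$

\begin{Prop}\label{torsion}
For each $g\geqslant1$ there are knots $E_{g,i},E'_{g,i}$, $i\geqslant1$, of genus $g$ and order two in $\C$, such that $E_{g,i}$ is topologically concordant to $E'_{g,i}$, and all their weighted forms are simple of rank $2g-1$ and pairwise nonisomorphic.
\end{Prop}

\textbf{Proof.} Lift $\rho$ to $\Sigma(E)$, and write $\rho$ also for the induced map on $H$.
The lift reverses orientation, so $\rho$ changes the sign of $\lambda$.
At a fixed point, $\rho$ rotates the normal plane of $E$ by $\pi$. So the square of the lift is the covering involution, and $\rho^2=-1$ on $H$.

Let $\Lambda\subset H$ be generated by the meridians of the bands of $T$. Then $H=\Lambda+\rho\Lambda$.
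If $\Lambda$ and $\rho\Lambda$ were orthogonal, the sum would be direct and $H$ would have even rank. So they are not orthogonal.
The form $\lambda(y,\rho y')$ is symmetric and $p$ is odd, so some $y_0\in\Lambda$ has $\lambda(y_0,\rho y_0)\neq0$.

Choose curves $\eta_y\subset B_+\setminus T$ of class $y$, for $y\in\Lambda$, which form an unlink together with a meridian of the marked band.
Put $\eta_y'=\rho(\eta_y)$, which has class $\pm\rho y$, and write $u_y=u_{y,\rho y}$. We make two claims.

\emph{First, a subgroup $A$ that splits every $u_y$ is $0$ or $H$.}
Put $\Lambda_\pm=\{y\in\Lambda\mid y\pm\rho y\in A\cap A^\perp\}$.
These are proper subgroups of $\Lambda$, since $A\cap A^\perp$ is isotropic while $y_0\pm\rho y_0$ has self-linking $\pm2\lambda(y_0,\rho y_0)\neq0$.
By Lemma \ref{pair}, $\Lambda$ is covered by $\Lambda_+$, $\Lambda_-$, $\Lambda\cap A$ and $\Lambda\cap A^\perp$.
Since $p>4$, four proper subgroups cannot cover $\Lambda$. So $\Lambda$ lies in $A$ or in $A^\perp$.
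The same argument applies to $\rho\Lambda$.
As $\Lambda$ and $\rho\Lambda$ are not orthogonal, they lie in the same one of $A,A^\perp$, which is therefore $H$.

\emph{Second, an isometry $\theta$ of $H$ that preserves every $u_y$ is $\pm1$.}
For $y\neq0$ we have $\rho y\neq\pm y$, because $\rho^2=-1$.
Comparing Fourier coefficients gives $\theta y=\pm y$ and $\theta\rho y=\pm\rho y$ for each $y\in\Lambda$.
No group is the union of two proper subgroups, so $\theta$ acts by a single sign on $\Lambda$ and by a single sign on $\rho\Lambda$.
The signs agree because $\lambda(y_0,\rho y_0)\neq0$.

For each $A\neq0,H$, choose a functional $\sigma\mapsto\sigma(a+b)-\sigma(a)-\sigma(b)$, with $a\in A$ and $b\in A^\perp$, that is nonzero on some $u_y$.
For each isometry $\theta\neq\pm1$, choose a functional $\sigma\mapsto\sigma(\theta x)-\sigma(x)$ that is nonzero on some $u_y$.
Add the evaluation at a point where $u_{y_0}$ is nonzero, and call the resulting set $\mathcal{L}$.
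Apply Proposition \ref{generic} to $E$, performing the infections symmetrically, to obtain $E_{g,i}$.
Perform the same infections on $E'$ to obtain $E'_{g,i}$.

By Proposition \ref{infect}, the two forms are $(H,\lambda,(d_E,\sigma_i))$ and $(H,\lambda,(d_{E'},\sigma_i))$ with the same function $\sigma_i$.
Both are simple by the choice of $\mathcal{L}$.
An isomorphism between them would preserve $\sigma_i$ and hence be $\pm1$. This is impossible by Lemma \ref{differ}, since $d_E$ is even.
Different values of $i$ are distinguished by $\max|\sigma_i|$.

The knots have genus $g$ by Proposition \ref{rank}. Each equals its own inverse and is not slice, so has order two.
Finally, $E'_{g,i}$ is obtained from $E_{g,i}$ by infection with $J_*$ and its mirror image.
These are topologically slice, so the two knots are topologically concordant.\hfill$\Box$

\subsection{Assembling the homomorphism}

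\

\textbf{Proof of Theorem \ref{main}.} Take $K_{g,i}$ from Proposition \ref{free}, and put $L_{g,i}=E_{g,i}\#E'_{g,i}$.
The knot $L_{g,i}$ is topologically concordant to the slice knot $E_{g,i}\#E_{g,i}$, and $2L_{g,i}=0$ in $\C$.
Using Theorem \ref{hom}, define
$$\phi_{g,i}=\phi_{X(K_{g,i})},\qquad\psi_{g,i}=\phi_{X(E_{g,i})}.$$
The first takes values in $\Z$ by Proposition \ref{free}.
A knot of order two with simple form $X$ has $\phi_X=1$, which forces $X\cong-X$.
So the forms of $E_{g,i}$ and $E'_{g,i}$ are isomorphic to their negatives, and $\psi_{g,i}$ takes values in $\Z_2$.

Comparing ranks and using Propositions \ref{free} and \ref{torsion}, we see that the forms of all the knots $K_{g,i}$, $E_{g,i}$ and $E'_{g,i}$ are pairwise nonisomorphic up to sign.
By Theorem \ref{hom}(3), $\Phi$ takes values in the direct sum.
Theorem \ref{hom}(1) gives property (3), and in particular $L_{g,i}\neq0$. Properties (1) and (2) are now established.

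If $\Delta_K$ has breadth less than $2g$, then its breadth is at most $2g-2$, so $\operatorname{rank}H_K\leqslant2g-2$ by Proposition \ref{rank}.
The forms defining $\phi_{g,i}$ and $\psi_{g,i}$ have ranks $2g$ and $2g-1$. Property (4) follows from Theorem \ref{hom}(2).\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AK} S. Akbulut and R. Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. 252 (1980).

\bibitem{CG} A. Casson and C. Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.

\bibitem{CHH} T. Cochran, S. Harvey and P. Horn, \emph{Filtering smooth concordance classes of topologically slice knots}, Geom. Topol. 17 (2013).

\bibitem{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).

\bibitem{DHST2} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. 172 (2023).

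\bibitem{Endo} H. Endo, \emph{Linear independence of topologically slice knots in the smooth cobordism group}, Topology Appl. 63 (1995).

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gil} P. Gilmer, \emph{Slice knots in $S^3$}, Quart. J. Math. Oxford 34 (1983).

\bibitem{HKL} M. Hedden, S.-G. Kim and C. Livingston, \emph{Topologically slice knots of smooth concordance order two}, J. Differential Geom. 102 (2016); arXiv:1212.6628.

\bibitem{HLR} M. Hedden, C. Livingston and D. Ruberman, \emph{Topologically slice knots with nontrivial Alexander polynomial}, Adv. Math. 231 (2012).

\bibitem{Hom} J. Hom, \emph{An infinite-rank summand of topologically slice knots}, Geom. Topol. 19 (2015).

\bibitem{Survey} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications 26 (2017).

\bibitem{KKK} M. H. Kim, S.-G. Kim and T. Kim, \emph{One-bipolar topologically slice knots and primary decomposition}, arXiv:1911.08055.

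\bibitem{KP} M. H. Kim and K. Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. 16 (2018); arXiv:1604.04037.

\bibitem{Lith} R. Litherland, \emph{Cobordism of satellite knots}, in Four-manifold theory, Contemp. Math. 35, Amer. Math. Soc., 1984.

\bibitem{Liv} C. Livingston, \emph{The concordance genus of knots}, Algebr. Geom. Topol. 4 (2004).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).

\bibitem{OSd} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSl} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

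\bibitem{Sato} K. Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\bibitem{Wang} S. Wang, \emph{The genus filtration in the smooth concordance group}, Pacific J. Math. 285 (2016); arXiv:1506.02406.

\end{thebibliography}

\end{document}
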